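# Stable entanglement between two cavity mirrors at the highest possible temperature by single-photon-reservoir engineering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise limits the entanglement that injected light can maintain between two mirrors of a cavity. We determine this limit over all states of the light. Let $\bar n$ be the thermal occupation of the mirrors and $C$ their total cooperativity under a red-sideband drive. For any detunings and coupling strengths, the mirrors are separable for every input field if $\bar n\ge C/2$, and for every Gaussian field if $\bar n\ge C/4$. We then construct a stationary reservoir of displaced single photons that keeps two identical mirrors in a time-independent entangled state whenever $\bar n<C_{\rm eff}/2$. Here $C_{\rm eff}$ is an explicit effective cooperativity that tends to $C$ for a fast cavity. This threshold is exact for identical mirrors, where a squeezed reservoir reaches only $\bar n\simeq\sqrt{C_{\rm eff}}/2$. For a fast cavity it is twice the best Gaussian threshold and is optimal over all configurations.

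## I. Introduction

Entanglement between massive oscillators tests quantum mechanics at large scales and is a resource for quantum information processing. Cavity optomechanics provides the necessary control [1], and such entanglement has been observed [2]. Its main obstacle is the thermal noise of the mechanical supports, so the temperature that a scheme tolerates is a basic figure of merit.

Reservoir engineering counters this noise continuously. Yang, An, Yang and Li [3] showed that a broadband squeezed vacuum entangles the two identical mirrors of a cavity when the variance of their relative momentum falls below $1/[2(2\bar n+1)]$. The center-of-mass mode is dark and stays hot, which restricts $\bar n$ to the order of $\sqrt C$. Later work therefore used mirrors of different frequencies, with squeezed light [4] or with several drive tones [5,6]. The two-tone scheme of Woolley and Clerk [5] tolerates occupations approaching $C/4$ in our notation. All these schemes are Gaussian.

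Non-Gaussian entanglement can be more resistant to noise [7,8]. For two independent modes that share a cooperativity $C\gg1$, the result of Filippov and Ziman [8] corresponds to $\bar n\simeq C/(2\sqrt2)$, for a state prepared at one instant. It is also known that a photon can be transferred to a mirror [9], that Wigner negativity of a collective mode implies entanglement [10], and that nonlinear couplings can stabilize non-Gaussian entanglement [11]. State-independent separability bounds exist for Hamiltonian couplings with white noise when damping is neglected [12]. To our knowledge, the temperature limit for damped mirrors driven by arbitrary light has not been determined.

Here we find this limit and a stationary reservoir that attains it. The optimal configuration turns out to be that of Ref. [3], with its hot dark mode, once the squeezed vacuum is replaced by suitably shaped single photons.

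Section II introduces the model. Section III presents the limits, the reservoir and estimates for realistic parameters, and Sec. IV concludes. The Appendices complete the proofs.

## II. System and thermal noise matrix

Two mirrors $a_1,a_2$ couple to a cavity mode $c$ driven near the red sideband. After linearization and the rotating-wave approximation, the Langevin equations are

$$
\begin{aligned}
\dot a_j&=-(\gamma+i\delta_j)a_j+g_jc+\sqrt{2\gamma}\,a_{j,\rm in},\\
\dot c&=-\kappa c-\sum_j g_j^*a_j+\sqrt{2\kappa}\,c_{\rm in}.
\end{aligned}\tag{1}
$$

The detunings $\delta_j$ and couplings $g_j$ are arbitrary, and $\gamma,\kappa>0$ are amplitude damping rates. The mechanical baths are independent and thermal, with occupation $\bar n$. The field $c_{\rm in}$ may be in any state independent of these baths. The output light is not fed back. We define

$$
g^2=|g_1|^2+|g_2|^2,\qquad C=\frac{g^2}{\kappa\gamma},\qquad \nu=2\bar n+1 .
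$$

Equation (1) includes the scheme of Ref. [5]. Its interaction is $(a_1+a_2)^\dagger(G_-c+G_+c^\dagger)+{\rm h.c.}$ with $G_+<G_-$. A Bogoliubov transformation of $c$ turns this into Eq. (1), with $|g_j|^2=G_-^2-G_+^2$ and a squeezed input.

We do not eliminate the cavity. The drift matrix of $(a_1,a_2,c)$ is

$$
M=\begin{pmatrix}-B&\mathbf g\\-\mathbf g^\dagger&-\kappa\end{pmatrix},\qquad B={\rm diag}(\gamma+i\delta_1,\gamma+i\delta_2),
$$

with $\mathbf g=(g_1,g_2)^T$. Its Hermitian part is negative definite, so initial conditions are forgotten. In the long-time regime $a_j=b_j+\zeta_j$, where $b_j$ is linear in $c_{\rm in}$ and $\zeta_j$ is linear in the thermal inputs. Let $\Pi={\rm diag}(1,1,0)$, and let $S$ be the $2\times2$ mirror block of

$$
X=2\gamma\int_0^\infty e^{Ms}\,\Pi\,e^{M^\dagger s}\,ds .\tag{2}
$$

The noise $\zeta$ is Gaussian and independent of $b$, with

$$
\langle\zeta_j\zeta_k^\dagger\rangle=(\bar n+1)S_{jk},\qquad
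\langle\zeta_k^\dagger\zeta_j\rangle=\bar nS_{jk},\qquad
[b_j,b_k^\dagger]=(1-S)_{jk}.\tag{3}
$$

Since $0<S\le1$, the matrix

$$
K=S^{-1}-1\tag{4}
$$

is positive semidefinite. It measures how strongly the cavity suppresses thermal noise, and it does not depend on the state of the light.

By *identical mirrors* we mean the resonant configuration of Ref. [3], with $\delta_j=0$ and $g_1=-g_2=g/\sqrt2$. Put $a_\pm=(a_1\pm a_2)/\sqrt2$. The mode $a_+$ is thermal and uncorrelated with $a_-$, and

$$
a_-(t)=\int_0^\infty\phi(s)\,c_{\rm in}(t-s)\,ds+\zeta_-(t).\tag{5}
$$

Here $\phi$ is the causal solution of $\mathcal D\phi=g\sqrt{2\kappa}\,\delta(t)$, with $\mathcal D=\partial_t^2+(\kappa+\gamma)\partial_t+\kappa\gamma+g^2$. The transfer efficiency and the residual thermal occupation are

$$
\eta=\int_0^\infty\phi^2ds=\frac{\kappa g^2}{(\kappa+\gamma)(\kappa\gamma+g^2)},\qquad m=\langle\zeta_-^\dagger\zeta_-\rangle=(1-\eta)\bar n .
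$$

It follows that $K_{11}=K_{22}=C_{\rm eff}/2$, where

$$
C_{\rm eff}=\frac{\eta}{1-\eta}=\frac{C}{1+\gamma/\kappa+g^2/\kappa^2}.\tag{6}
$$

A broadband vacuum with squeezing $r$ gives $a_-$ the minimal variance $[\eta e^{-2r}+(1-\eta)\nu]/2$. Even as $r\to\infty$, the criterion of Ref. [3] therefore requires

$$
\bar n<\tfrac12\big(\sqrt{1+C_{\rm eff}}-1\big).\tag{7}
$$

## III. Entanglement between the mirrors

### A. Temperature limits for arbitrary reservoirs

We quantify entanglement by the logarithmic negativity $E_N=\log_2\|\rho^{T_2}\|_1$, where $T_2$ denotes partial transposition [13]. Our main result is the following.

**Theorem.** *In the long-time regime of Eq. (1):*

*(i) For any $\delta_j$, $g_j$ and any state of the light, the mirrors are separable if $\bar n\ge C/2$.*

*(ii) If the light is Gaussian or a mixture of Gaussian states, they are separable if $\bar n\ge C/4$.*

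*(iii) For identical mirrors and every $\bar n<C_{\rm eff}/2$, there is a stationary reservoir of finite photon flux for which the mirror state is time independent and has $E_N>0$. For $\bar n\ge C_{\rm eff}/2$, no light entangles them.*

The impossibility statements follow from three facts. Appendix A shows that, for any light,

$$
\bar n\ge\min(K_{11},K_{22})\ \Longrightarrow\ \text{separable},\tag{8}
$$

and that, for Gaussian light,

$$
\bar n\ge\frac{K_{11}K_{22}}{K_{11}+K_{22}}\ \Longrightarrow\ \text{separable}.\tag{9}
$$

Appendix B shows that, at all detunings and coupling strengths,

$$
K_{11}+K_{22}\le C.\tag{10}
$$

The thresholds in Eqs. (8) and (9) are at most ${\rm Tr}K/2$ and ${\rm Tr}K/4$, respectively. Since mixtures of separable states are separable, (i) and (ii) follow. Equation (8) with $K_{jj}=C_{\rm eff}/2$ gives the last sentence of (iii). The existence claim is proved in Sec. III B.

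By Eq. (6), the reservoir in (iii) outperforms every Gaussian reservoir, at any detunings, as soon as $g^2+\kappa\gamma<\kappa^2$. In the fast-cavity limit, $\kappa\to\infty$ at fixed $C$ and $\gamma$, statements (i) and (iii) meet at

$$
\bar n_{\max}=C/2 .\tag{11}
$$

Bound (ii) is also sharp in this limit. For equal couplings and large opposite detunings, the collective variances are $(\nu+Ce^{-2r}/2)/(2+C)$ [5]. They fall below $1/2$ when $\bar n<C(1-e^{-2r})/4$.

More elaborate driving gains at most one thermal quantum over Eq. (11). Appendix D allows arbitrary deterministic red- and blue-sideband waveforms and any quadratic mechanical Hamiltonian, with the cavity adiabatically eliminated. If the dynamics is stable and the mirrors are entangled at all late times, then

$$
\bar n\le\bar C/2+1,\tag{12}
$$

where $\bar C$ is the time-averaged red-sideband cooperativity.

### B. A stationary single-photon reservoir

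A stream of photons raises two difficulties. Successive photons overlap inside the mirrors, and averaging over their arrival times washes out their nonclassical features. We remove the first by pulse shaping and the second by a coherent marker pulse.

Take identical mirrors. Let $h$ and $\ell$ be smooth real functions supported inside an interval $(0,\tau)$, and define

$$
u=\frac{\mathcal Dh}{g\sqrt{2\kappa}},\qquad v=\frac{\mathcal D\ell}{g\sqrt{2\kappa}},\qquad \int u^2dt=1 .\tag{13}
$$

The last condition normalizes $h$. The convolutions with the response function are $\phi*u=h$ and $\phi*v=\ell$. These waveforms therefore excite the relative mode and then de-excite it completely.

Appendix C shows that $h$ and $\tau$ can be chosen with $\max h^2$ arbitrarily close to $\eta$. We take $\ell=1$ on a short closed interval $I$ around this maximum, and $\ell<1$ elsewhere. The mean $p$ of $h^2$ over $I$ can then also be made arbitrarily close to $\eta$.

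To define the reservoir, divide time into slots of length $\tau$ with a uniformly random common offset. Each slot contains one photon in the waveform $u$, displaced by the coherent amplitude $\beta v$ with real $\beta$. All other modes are in vacuum. This field is stationary and has finite flux.

At any moment only the current slot contributes to Eq. (5). If that slot began a time $\theta$ earlier, its photon enters $a_-$ with amplitude $h(\theta)$, and its marker displaces $a_-$ by $\beta\ell(\theta)$. Averaging over the offset gives the time-independent characteristic function

$$
\langle e^{\xi a_-^\dagger}e^{-\xi^*a_-}\rangle=\int_0^\tau\frac{d\theta}{\tau}\,\big[1-h^2|\xi|^2\big]\,e^{\beta\ell(\xi-\xi^*)-m|\xi|^2}.\tag{14}
$$

We test this state with the weighted swap witness of Ref. [8], after a local displacement of the mirrors. Put $N_\beta=(a_-^\dagger-\beta)(a_--\beta)$. Appendix C shows that a positive partial transpose would imply

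$$
\langle(-\lambda)^{N_\beta}\rangle\ge0\qquad\text{for } 1<\lambda<1+1/\bar n .\tag{15}
$$

With $w=m+1/(1+\lambda)$, Eq. (14) gives

$$
\langle(-\lambda)^{N_\beta}\rangle=\int_0^\tau\frac{e^{-\beta^2(1-\ell)^2/w}}{(1+\lambda)w\tau}
\left[1-\frac{h^2}{w}+\frac{h^2\beta^2(1-\ell)^2}{w^2}\right]d\theta .\tag{16}
$$

The integrand is bounded uniformly in $\beta$, and outside $I$ it tends to zero as $\beta\to\infty$. Dominated convergence yields

$$
\lim_{\beta\to\infty}\langle(-\lambda)^{N_\beta}\rangle=\frac{|I|}{(1+\lambda)w\tau}\Big(1-\frac pw\Big).\tag{17}
$$

If $p>w$, Eq. (15) is thus violated at some finite $\beta$. We may take $p$ close to $\eta$ and $\lambda$ close to $1+1/\bar n$, or arbitrarily large if $\bar n=0$. Hence $p>w$ can be arranged whenever

$$
\eta>(1-\eta)\bar n+\frac{\bar n}{2\bar n+1}
\iff \eta>\frac{2\bar n}{2\bar n+1}
\iff \bar n<\frac{C_{\rm eff}}2 .\tag{18}
$$

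This completes the proof of the theorem.

The marker records the timing of the photon in the position of the mirrors in phase space. The favorable instants therefore survive the average, and no timing information is needed to detect the entanglement. The hot dark mode enters Eq. (18) only through the term $\bar n/(2\bar n+1)$, which stays below $1/2$ at any temperature.

### C. Estimates for experimental parameters

Reference [3] uses $\kappa/2\pi=6.2$ MHz, $\gamma=1.5\times10^{-4}\kappa$, a mechanical frequency of $32.1$ MHz, a cavity frequency of $6.98$ GHz, a single-photon coupling of $39$ Hz and a power of $4\,\mu$W. With its convention for the drive amplitude, $g\simeq0.50\kappa$, $C\simeq1690$ and $C_{\rm eff}\simeq1350$. The formulas above then give the following limits, within the rotating-wave approximation.

| Reservoir and mirrors | Limit on $\bar n$ | Temperature |
|---|---|---|
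| Squeezed vacuum, identical mirrors, Eq. (7) | 18 | 0.028 K |
| Any Gaussian light, any detunings (upper bound) | 423 | 0.65 K |
| Single photons, identical mirrors (exact threshold) | 675 | 1.04 K |
| Any light, any detunings (upper bound) | 846 | 1.30 K |

The scheme tolerates inefficient injection. If each photon enters with efficiency $\varepsilon$, then $h^2$ becomes $\varepsilon h^2$ in Eq. (14), and entanglement persists at least up to $\bar n=(\varepsilon-\frac12)C_{\rm eff}-\frac12$. For a fast cavity and large $C$, this exceeds the ideal Gaussian limit when $\varepsilon>3/4$.

We can also bound the amount of entanglement. Put $q=p/(m+\frac12)$. For $q>1$, Appendix C gives

$$
\liminf_{\beta\to\infty}E_N\ge\log_2\!\Big[1+\frac{2|I|}{\tau}\big(qe^{1/q-1}-1\big)\Big].\tag{19}
$$

If the offset is known and the mirrors are read out at the best instant of each slot, no marker is needed and $|I|/\tau$ is replaced by $1$. For $p\to\eta$ and the parameters above, this readout bound is $0.40$ at $0.1$ K, where the squeezed reservoir of Ref. [3] fails. It is $0.04$ at $0.7$ K, where every Gaussian reservoir fails.

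The stationary bound is smaller because of the factor $|I|/\tau$. Far below their threshold, Gaussian schemes can give more entanglement than these bounds. The advantage established here concerns the tolerable temperature.

## IV. Conclusions

We have determined how hot two cavity mirrors can be while injected light still keeps them entangled. For identical mirrors the exact threshold is $\bar n=C_{\rm eff}/2$, attained by a stationary single-photon reservoir, whereas the squeezed-reservoir threshold grows only as $\sqrt{C_{\rm eff}}$. For a fast cavity our threshold is twice the best Gaussian one, and no choice of light, detunings or coupling ratio improves it. At finite $g/\kappa$, the optimum over nonidentical mirrors lies between $C_{\rm eff}/2$ and $C/2$, and its exact value remains open. Feedback and intracavity amplification are additional resources that our bounds do not cover.

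## Appendix A: Separability conditions

### 1. Arbitrary light

We use the standard idea that one unit of vacuum noise permits a coherent-state representation, as in the theory of entanglement-breaking channels [14], and apply it to one mirror only.

Write the mirror quadratures as $R=(x_1,p_1,x_2,p_2)^T=R_L+R_T$. The light part $R_L$ is independent of the zero-mean Gaussian thermal part $R_T$. The Hermitian matrix $\mathsf N=\langle R_TR_T^T\rangle$ fixes both the commutators and the characteristic function of $R_T$. The vacuum of mirror $j$ has the correlation matrix $\mathsf u_j\mathsf u_j^\dagger$, where $\mathsf u_j$ equals $(1,-i)^T/\sqrt2$ on that mirror and zero on the other.

**Lemma.** *If $\mathsf N\ge\mathsf u_j\mathsf u_j^\dagger$ for some $j$, the mirrors are separable.*

*Proof.* Take $j=2$ and decompose $\mathsf N-\mathsf u_2\mathsf u_2^\dagger=\sum_k\mathsf v_k\mathsf v_k^\dagger$. With independent vacuum modes $e_k$, define

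$$
R'=R_L+\sum_{k\ge1}(\mathsf v_ke_k+{\rm h.c.}),\qquad R''=R'+(\mathsf u_2e_0+{\rm h.c.}),
$$

where h.c. is taken componentwise. Then $R''$ has the same commutators and characteristic function as $R$.

In $R'$, the commutator of mirror 2 has been subtracted. Its components therefore commute with each other and with those of mirror 1, which remain canonical. They can be measured jointly, giving a complex amplitude $\alpha$ with distribution $\mu$ and leaving mirror 1 in a state $\rho_\alpha$. Adding the vacuum $e_0$ turns this amplitude into a coherent state, so

$$
\rho=\int\mu(d\alpha)\,\rho_\alpha\otimes|\alpha\rangle\langle\alpha| .\qquad\blacksquare
$$

Let $P_j$ be the $2\times2$ projector on mirror $j$. In the variables $(\zeta,\zeta^\dagger)$, Eq. (3) turns the hypothesis into

$$
{\rm diag}\big((\bar n+1)S,\ \bar nS^*\big)\ge{\rm diag}(P_j,0).
$$

For $S>0$ and $z\geq0$, the inequality $S\ge zP_j$ is equivalent to $z(S^{-1})_{jj}\le1$. The hypothesis is thus $K_{jj}\le\bar n$, which proves Eq. (8).

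### 2. Gaussian light

The symmetrized covariance matrix of $(a_1,a_2,a_1^\dagger,a_2^\dagger)$ is $V=V_b+\frac\nu2{\rm diag}(S,S^*)$. By Simon's criterion [15], a two-mode Gaussian state is separable if and only if

$$
2V+{\rm diag}(Z,-Z)\ge0,\qquad Z=P_1-P_2 .
$$

The uncertainty relation for $b$ gives $2V_b+t\,{\rm diag}(1-S,S^*-1)\ge0$ for all $|t|\le1$. It therefore suffices to find such a $t$ with

$$
(\nu+t)S-t+Z\ge0,\qquad(\nu-t)S+t-Z\ge0 .
$$

We have $Z-t\ge-(1+t)P_2$ and $t-Z\ge-(1-t)P_1$. Both conditions thus hold if

$$
(1+t)K_{22}\le2\bar n,\qquad(1-t)K_{11}\le2\bar n .
$$

The choice $t=(K_{11}-K_{22})/{\rm Tr}K$ proves Eq. (9). If ${\rm Tr}K=0$, Eq. (8) already applies.

## Appendix B: The bound ${\rm Tr}K\le C$

The matrix (2) satisfies $MX+XM^\dagger+2\gamma\Pi=0$. Write

$$
X=\begin{pmatrix}S&y\\y^\dagger&x\end{pmatrix},\qquad f=-S^{-1}y,\qquad L=\begin{pmatrix}1&0\\f^\dagger&1\end{pmatrix}.
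$$

Then $LXL^\dagger={\rm diag}(S,\sigma)$ with $\sigma\ge0$, and

$$
LML^{-1}=\begin{pmatrix}-B-\mathbf gf^\dagger&\mathbf g\\ \mathbf q^\dagger&f^\dagger\mathbf g-\kappa\end{pmatrix},\qquad
\mathbf q^\dagger=(\kappa-f^\dagger\mathbf g)f^\dagger-f^\dagger B-\mathbf g^\dagger .
$$

With $\Gamma={\rm Re}\,f^\dagger\mathbf g$, the three blocks of the transformed equation are

$$
(B+\mathbf gf^\dagger)S+S(B+\mathbf gf^\dagger)^\dagger=2\gamma,\tag{B1}
$$

$$
S\mathbf q+\sigma\mathbf g+2\gamma f=0,\tag{B2}
$$

$$
(\kappa-\Gamma)\sigma=\gamma|f|^2 .\tag{B3}
$$

Choose an orthonormal eigenbasis of $K$, with eigenvalues $k_i\ge0$. Denote the components of $f$ and $\mathbf g$ in this basis by $\tilde f_i$ and $\tilde g_i$. Because $B+B^\dagger=2\gamma$, the diagonal of Eq. (B1) gives

$$
\Gamma_i\equiv\gamma k_i={\rm Re}(\tilde g_i\tilde f_i^*),\qquad \Gamma=\Gamma_1+\Gamma_2=\gamma\,{\rm Tr}K .\tag{B4}
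$$

We may assume $\Gamma>0$. Then $f\ne0$, and Eq. (B3) forces $\Gamma<\kappa$.

Now compute ${\rm Re}\,f^\dagger\mathbf q$ once from the definition of $\mathbf q$ and once from Eq. (B2). Equating the results gives

$$
\Gamma=\sum_i(\kappa+\gamma-\Gamma+2\Gamma_i)|\tilde f_i|^2+\sigma\sum_i(1+k_i)\Gamma_i\ \ge\ \sum_iw_i|\tilde f_i|^2,
$$

where $w_{1,2}=\kappa\pm d>0$ and $d=\Gamma_1-\Gamma_2$. Since $\Gamma_i\le|\tilde g_i||\tilde f_i|$, the Cauchy–Schwarz inequality yields

$$
\sum_i\Gamma_i\sqrt{w_i}\le g\sqrt\Gamma .\tag{B5}
$$

On the other hand, $\Gamma<\kappa$ implies

$$
\sum_i\frac{\Gamma_i}{w_i}=\frac{\kappa\Gamma-d^2}{\kappa^2-d^2}\le\frac\Gamma\kappa .
$$

Jensen's inequality for the convex function $z^{-1/2}$, with weights $\Gamma_i/\Gamma$ at the points $1/w_i$, then gives $\sum_i\Gamma_i\sqrt{w_i}\ge\Gamma\sqrt\kappa$. Together with Eq. (B5), this gives $\Gamma\le g^2/\kappa$, which is Eq. (10).

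## Appendix C: Pulses and entanglement witness

### 1. Pulse shapes

The symbol $\kappa\gamma+g^2-\omega^2+i(\kappa+\gamma)\omega$ of $\mathcal D$ has no real zeros. Hence $\mathcal D$ maps the Sobolev space $H^2(\mathbb R)$ continuously onto $L^2(\mathbb R)$. Smooth compactly supported functions are dense in $H^2$, so their images are dense in $L^2$.

A normalized waveform $u$ of the form (13) can therefore approximate $\phi(-t)/\sqrt\eta$ arbitrarily well in $L^2$. Then $h(0)=\int\phi(-t)u(t)\,dt$ approaches $\sqrt\eta$. A translation places the support of $h$ inside some interval $(0,\tau)$.

### 2. The witness

The factor $1-h^2|\xi|^2$ in Eq. (14) acts as $1+h^2\partial_m$ on a displaced thermal state of occupation $m$. Let $N$ be the number operator. For a thermal state displaced by $z$ and $|s|<1+1/m$,

$$
\langle s^{N}\rangle=\frac{1}{1+(1-s)m}\exp\!\left[-\frac{(1-s)|z|^2}{1+(1-s)m}\right].
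$$

Setting $s=-\lambda$ and $z=\beta(\ell-1)$, and applying $1+h^2\partial_m$, gives Eq. (16). Setting $s=\lambda$ shows that $\langle\lambda^{N_\beta}\rangle$ is finite, because $m\le\bar n$.

The displacement of $a_-$ by $-\beta$ is a product of local unitaries. Let $\rho$ be the displaced state and $|\Phi\rangle=\sum_{k\le J}\lambda^k|k,k\rangle$. A positive partial transpose implies

$$
0\le\langle\Phi|\rho^{T_2}|\Phi\rangle=\sum_{k,l\le J}\lambda^{k+l}\langle k,l|\rho|l,k\rangle .
$$

The series converges absolutely as $J\to\infty$. Indeed, $2|\langle k,l|\rho|l,k\rangle|\le\langle k,l|\rho|k,l\rangle+\langle l,k|\rho|l,k\rangle$, and $\langle\lambda^{N_1+N_2}\rangle=\langle\lambda^{N_+}\rangle\langle\lambda^{N_\beta}\rangle$ is finite.

The swap of the mirrors is the parity of the relative mode, and $a_+$ is thermal and uncorrelated with that mode. The limit of the sum is therefore

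$$
\langle\lambda^{N_+}\rangle\langle(-\lambda)^{N_\beta}\rangle=\frac{\langle(-\lambda)^{N_\beta}\rangle}{1+\bar n-\lambda\bar n}.
$$

The denominator is positive, which proves Eq. (15).

### 3. Amount of entanglement

Partial transposition exchanges $p_+$ and $p_-$. In $\rho^{T_2}$, the commuting observables $(x_-,p_+)$ therefore have the Wigner function $W_-$ of the relative mode as their signed distribution, the observation underlying Ref. [10]. The $L^1$ norm of such a distribution cannot exceed the trace norm, so $E_N\ge\log_2\int|W_-|$.

The part of Eq. (14) with $\theta\in I$ has weight $|I|/\tau$. Its normalized Wigner function is

$$
\frac{e^{-s}(1-q+qs)}{\pi(m+1/2)},\qquad s=\frac{|z-\beta|^2}{m+1/2}.
$$

Its integral over the disc $s<1-1/q$ is $1-qe^{1/q-1}$. The contribution of $\theta\notin I$ to that disc vanishes as $\beta\to\infty$, by dominated convergence. Since $\int W_-=1$, Eq. (19) follows.

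## Appendix D: General driving waveforms

Consider the interaction $c^\dagger\sum_j[r_j(t)a_j+s_j(t)a_j^\dagger]+{\rm h.c.}$, a cavity detuning $\Delta$, and any quadratic mechanical Hamiltonian. Adiabatic elimination of the cavity gives

$$
\dot R=A(t)R+\sqrt{2\gamma}\,R_{\rm in}+(\text{terms linear in }c_{\rm in},c_{\rm in}^\dagger).
$$

Hamiltonian terms do not contribute to the trace of $A$, so ${\rm Tr}A=-4\gamma-2\Gamma(t)$ with

$$
\Gamma(t)=\frac{\kappa\sum_j(|r_j|^2-|s_j|^2)}{\kappa^2+\Delta^2}\le\gamma C(t),\qquad C(t)=\frac{\sum_j|r_j|^2}{\kappa\gamma}.
$$

Start the mirrors in their thermal state and include it in $R_T$. The symmetrized covariance of $R_T$ is then $\nu Y/2$, where

$$
\dot Y=AY+YA^T+2\gamma,\qquad Y(0)=1 .
$$

A thermal correlation matrix equals $\bar n$ times the identity plus that of the vacuum. Hence $\mathsf N\ge\bar nY$.

By the lemma of Appendix A, entanglement requires $\mathsf u_j^\dagger Y^{-1}\mathsf u_j>\bar n$ for both $j$. Since $Y$ is real and symmetric, the sum of these two conditions is ${\rm Tr}\,Y^{-1}>4\bar n$. At every time at which the mirrors are entangled, we therefore have

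$$
\frac{d}{dt}\ln\det Y=2\,{\rm Tr}A+2\gamma\,{\rm Tr}\,Y^{-1}>8\gamma\Big[\bar n-1-\frac{C(t)}2\Big].
$$

Stability means that $Y$ stays bounded above. If the mirrors are entangled at all late times, integrating this inequality gives Eq. (12), with $\bar C=\liminf_{t\to\infty}t^{-1}\int_0^tC(t')\,dt'$.
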